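\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Wedge}{\bigwedge\nolimits}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
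\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}

\begin{document}

\title[Pl\"ucker varieties and integral dependence]{Pl\"ucker varieties and integral dependence\\ on the dual infinite wedge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Draisma and Eggermont showed that a bounded Pl\"ucker variety is the zero set of the pullbacks of the equations of one of its instances. We prove an ideal-theoretic theorem that needs no boundedness and holds in every characteristic: the ideal of each instance is the {\em integral closure} of the ideal generated by these pullbacks. In particular, the pullbacks give the correct jets of all orders, and the correct scheme along the smooth locus. We also show that they need not give the correct projective scheme. In characteristic zero this fails for every proper Pl\"ucker variety that contains the secant variety of the Grassmannian. Both results come from approximating points of the dual infinite wedge over a discrete valuation ring by solutions of linear recurrences.
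\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Let $K$ be an infinite field and $V$ a finite-dimensional vector space over $K$. The cone $\Gr(p,V)\subseteq\Wedge^pV$ of pure tensors is cut out by pullbacks of one polynomial, the Klein quadric on $\Wedge^2K^4$ \cite{KPRS}. The pullbacks are taken along compositions of maps of two kinds: exterior powers $\Wedge^pV\to\Wedge^pW$ of linear maps, and Hodge duals $\Wedge^pV\to\Wedge^{\dim V-p}V^*$. We call such compositions {\em Pl\"ucker maps}.

A {\em Pl\"ucker variety} $\bX$, in the sense of Draisma and Eggermont \cite{DE}, is a family of closed subsets $\bX_p(V)\subseteq\Wedge^pV$, its {\em instances}, that is preserved by all Pl\"ucker maps. An example is the $r$-th secant variety $\sigma_r$ of the Grassmannian, the closure of the set of sums of $r$ pure tensors. We say that $\bX$ is {\em proper} if $\bX_p(V)\neq\Wedge^pV$ for some $p$ and $V$. It is {\em bounded} if this happens with $p=2$.

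Write $I_p(V)$ for the ideal of all polynomials vanishing on $\bX_p(V)$. Once an instance $\bX_{p_0}(V_0)$ has been chosen, write
\[ J_p(V):=\big(\,f\circ\varphi \ \big|\ f\in I_{p_0}(V_0),\ \varphi:\Wedge^pV\to\Wedge^{p_0}V_0\text{ a Pl\"ucker map}\,\big)\subseteq I_p(V). \]
The degrees needed to generate $J_p(V)$ are bounded independently of $p$ and $V$. The main theorem of \cite{DE} says that for bounded $\bX$ one can choose $p_0,V_0$ such that $J_p(V)$ and $I_p(V)$ always have the same zero set. In \cite[Section 9]{DE} it is observed that the two ideals differ already for the Grassmannian. It is asked there whether the theorem has an ideal-theoretic analogue, whether it has a variant for projective schemes, and whether boundedness can be dropped.

Recall that $f$ is {\em integral} over an ideal $J$ if $f^n+c_1f^{n-1}+\cdots+c_n=0$ for some $n\geq1$ and $c_i\in J^i$. These $f$ form an ideal $\overline J$, the {\em integral closure} of $J$. It lies between $J$ and its radical and, unlike the radical, it retains all orders of vanishing.

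\begin{thm}[Main Theorem]\label{thm:main}
Let $\bX$ be any Pl\"ucker variety over an infinite field of any characteristic. Then $p_0$ and $V_0$ can be chosen such that
\[ I_p(V)=\overline{J_p(V)}\qquad\text{for all $p$ and $V$.} \]
\end{thm}

\begin{cor}\label{cor:main}
For these $p_0,V_0$, and for all $p,V$, the following hold.
\begin{enumerate}
\item The ideals $I_p(V)$ and $J_p(V)$ have the same zeroes over $K'[t]/(t^n)$, for every $n$ and every field $K'\supseteq K$.
\item They coincide locally at every point where $I_p(V)$ is locally generated by a regular sequence. In particular, the pullbacks define $\bX_p(V)$ as a scheme along its smooth locus, and $I_p(V)$ is obtained from $J_p(V)$ by discarding the embedded primary components.
\end{enumerate}
\end{cor}

One would like the pullbacks to define the correct scheme at all non-zero points. This is false, and it remains false if we only ask for a fixed power of the ideal.

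\begin{thm}\label{thm:neg}
Suppose that either
\begin{enumerate}
\item $K$ has characteristic zero and $\bX$ is a proper Pl\"ucker variety containing $\sigma_2$; or
\item $K$ has any characteristic and $\bX=\sigma_r$ with $r\geq2$.
\end{enumerate}
Then for all $p_0,V_0$ and all $s\geq1$ there exist $p,V$ and a non-zero point of $\bX_p(V)$ at which $I_p(V)^s$ is not locally contained in $J_p(V)$. In particular, no single instance defines all instances as projective schemes.
\end{thm}

As in \cite{DE}, we pass to a limit. Let $S$ be the coordinate ring of the dual infinite wedge, with its action of the infinite general linear group $G$; see Section~\ref{sec:wedge}.

\begin{thm}\label{thm:wedge}
Every $G$-stable ideal $I$ of $S$ is integral over the ideal generated by finitely many $G$-orbits of elements of $I$.
\end{thm}

The closest earlier work is Nekrasov's preprint \cite{Nekrasov}, which states the set-theoretic versions of Theorems~\ref{thm:main} and~\ref{thm:wedge} in characteristic zero. Our proof does not use it; see also Example~\ref{ex:spinor}. A set-theoretic counterpart for half-spin representations, again in characteristic zero, is proved in \cite{CDEST}. Laudone's preprint \cite{Laudone} states that in characteristic zero the ideals of the instances of $\sigma_r$ are generated in bounded degree. The generators there are not required to be pullbacks from one instance, so that statement neither implies Theorem~\ref{thm:main} for $\sigma_r$ nor conflicts with Theorem~\ref{thm:neg}.

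The only stabilisation result that we import is Draisma's theorem on polynomial functors \cite{Draisma}. From it we derive the following auxiliary statement. By a {\em finite polynomial representation} of $\Gamma:=\bigcup_n\GL_n(K)$ we mean $\bigcup_nP(K^n)$, where $P$ is a polynomial functor of finite degree on finite-dimensional vector spaces.

\begin{prop}\label{prop:aux}
Let $K$ be algebraically closed and let $\cP$ be a finite polynomial representation of $\Gamma$. Every $\Gamma$-stable ideal $I$ of $\Sym\cP$ is integral over the ideal generated by finitely many $\Gamma$-orbits of elements of $I$.
\end{prop}

The infinite wedge is not such a representation, and the main work lies in the reduction to Proposition~\ref{prop:aux}. In \cite{DE} one inverts Pfaffians and solves for most coordinates. This introduces unbounded powers of the denominators, and so loses track of orders of vanishing. Instead, we attach to a point $\omega$ over a discrete valuation ring a precision $\delta$ with two properties. Perturbing $\omega$ by multiples of $\delta$ cannot lower the valuation of a polynomial in the first few coordinates; and modulo $\delta$, the point $\omega$ satisfies a linear recurrence without denominators.

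Sections~\ref{sec:maps} and~\ref{sec:wedge} contain preliminaries. Recurrences are introduced in Section~\ref{sec:rec}, and $\delta$ is constructed in Section~\ref{sec:approx}. We prove Theorem~\ref{thm:wedge} in Section~\ref{sec:noeth}, the Main Theorem and its corollary in Section~\ref{sec:finite}, and Theorem~\ref{thm:neg} in Section~\ref{sec:neg}. The proof of Proposition~\ref{prop:aux} is postponed to Section~\ref{sec:aux}, and Section~\ref{sec:disc} records what remains open.

\section{Pl\"ucker maps and integral dependence}\label{sec:maps}

The dual of a Pl\"ucker map is again a Pl\"ucker map. Wedging with a new basis vector is a Pl\"ucker map, and so is the dual contraction \cite[proofs of Lemmas 2.3 and 2.4]{DE}. For Theorem~\ref{thm:neg} we also need a restriction on such maps.

\begin{lm}\label{lm:factor}
Let $\varphi:\Wedge^pV\to\Wedge^{p_0}V_0$ be a Pl\"ucker map and suppose that $c:=p-\dim V_0>0$. Then there are $\zeta_1,\ldots,\zeta_c\in V^*$ such that every element in the image of $\varphi^*$ is divisible by $\zeta_1\wedge\cdots\wedge\zeta_c$.
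\end{lm}

\begin{proof}
We claim that a non-zero Pl\"ucker map $\Wedge^{p_0}V_0^*\to\Wedge^qW$ has its image in $\det W_1\wedge\Wedge W_2$, for some subspaces $W_1\subseteq W_2\subseteq W$ with $\dim W_2/W_1\leq\dim V_0$. This holds for the identity. Composing with a Hodge dual replaces $(W_1,W_2)$ by $(W_2^\perp,W_1^\perp)$. Composing with $\Wedge^q\psi$ gives zero if $\psi$ is not injective on $W_1$, and otherwise replaces the pair by $(\psi W_1,\psi W_2)$. This proves the claim. Applied to $\varphi^*\neq0$, it gives $\dim W_1\geq c$.
\end{proof}

We use the basic properties of integral closure from \cite[Chapter 1]{HS}: it is an ideal, it commutes with localisation, and integral dependence is preserved by ring homomorphisms. We also use the valuative criterion \cite[Theorem 6.8.3]{HS}: in a Noetherian domain $A$ we have $f\in\overline J$ if and only if $f\in J\cO$ for all discrete valuation rings $\cO\supseteq A$. All ideals of a discrete valuation ring are integrally closed.

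For a polynomial $f$ in variables $x$, the Hasse derivatives $D^\alpha f$ are defined by
\[ f(x+z)=\sum_\alpha (D^\alpha f)(x)\,z^\alpha. \]
For an ideal $I$ in a polynomial ring, let $D^iI$ be the ideal generated by all $D^\alpha f$ with $f\in I$ and $|\alpha|\leq i$. It does not depend on the choice of linear coordinates, and by the Leibniz rule it suffices to let $f$ run through generators of $I$.

\section{The infinite wedge and its symmetric points}\label{sec:wedge}

We recall the set-up of \cite[Section 3]{DE}. Let $V_{n,p}$ have basis $x_{-n},\ldots,x_{-1},x_1,\ldots,x_p$, and put
\[ H_N:=\Wedge^NV_{N,N},\qquad S_N:=\Sym H_N,\qquad G_N:=\GL(V_{N,N}). \]
For $N\geq n,p$ we embed $\Wedge^pV_{n,p}$ into $H_N$ by wedging on the right with $x_{p+1}\wedge\cdots\wedge x_N$. The {\em infinite wedge} is $H:=\bigcup_NH_N$. The group $G:=\bigcup_NG_N$ acts on $H$ and on $S:=\Sym H$.

A second description of $H$ will be more convenient. Let $E$ have basis $a_i:=x_{-i}$, $i\geq1$. Let $F$ have basis $b_j$, $j\geq1$, where $b_j$ is the linear function dual to $x_j$. Put $U:=E\oplus F$. For $i,j\leq N$, let $a_i$ act on $\Wedge V_{N,N}$ by left multiplication and $b_j$ by contraction. These operators anticommute and square to zero. The maps $y\mapsto y\cdot(x_1\wedge\cdots\wedge x_N)$ combine to an identification
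\[ H=\bigoplus_{s\geq0}\Wedge^sE\otimes\Wedge^sF\ \subseteq\ \Wedge U. \]
Thus $H$ is spanned by the {\em balanced} monomials in $\Wedge U$, those with as many $a$'s as $b$'s, and $H_N$ by those among them with all indices at most $N$. The following facts are immediate from the construction.
\begin{itemize}
\item For $a\in E$ and $b\in F$, the rank-one endomorphism $a\otimes b$ lies in the Lie algebra of $G$ and acts on $H$ as multiplication by $a\wedge b$. The group element $1+a\otimes b$ acts as multiplication by $1+a\wedge b$.
\item An element of the finitary group $\GL(E)\times\GL(F)\subseteq G$ acts on $H$ as a scalar times its natural action on $\Wedge U$. A traceless element of $\mathfrak{gl}(E)$ or $\mathfrak{gl}(F)$ acts by the natural derivation of $\Wedge U$.
\end{itemize}
Let $\rho_N:S\to S_N$ be the algebra retraction that kills all monomials in $H$ having an index larger than $N$.

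\begin{lm}\label{lm:stable}
A $G$-stable ideal $I\subseteq S$ is stable under the natural action of $\GL(E)\times\GL(F)$, and $\rho_N(I)=I\cap S_N$.
\end{lm}

\begin{proof}
Rescaling $x_{N+1}$ rescales all of $H_N$, so $I$ is homogeneous. This gives the first statement. As $K$ is infinite, $I$ is then spanned by weight vectors for the diagonal torus of $\GL(E)\times\GL(F)$, and $\rho_N$ either fixes or kills such a vector.
\end{proof}

A {\em point} over a $K$-algebra $R$ is a $K$-algebra homomorphism $\omega:S\to R$ or, equivalently, a linear map $H\to R$. We extend the latter by zero on the unbalanced monomials, and then $R$-linearly to $R\otimes\Wedge U$. The point has {\em level} $N$ if $\omega=\omega\circ\rho_N$; it then also has every larger level. For an ideal $I$ we write $\omega(I)$ for the ideal of $R$ generated by its image.

Below, $\cO$ denotes a discrete valuation ring containing $K$, with uniformiser $t$ and valuation $v$.

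\begin{de}
A point $\omega$ of level $N$ over $\cO$ is {\em symmetric} if $G_N$ acts on $\cO$ by $K$-automorphisms that fix $t$, the Lie algebra of $G_N$ acts on $\cO$ by $K$-derivations $\theta_\xi$ that kill $t$, and $\omega:S_N\to\cO$ is equivariant for both actions.
\end{de}

\begin{lm}\label{lm:sym}
Let $\omega_0$ be a point of level $N$ over a discrete valuation ring $\cO_0$. There is a symmetric point $\omega$ of level $N$, over an extension $\cO\supseteq\cO_0$ with the same uniformiser, such that
\[ v(\omega(f))=\min_{h\in G_N}v(\omega_0(hf))\qquad\text{for all }f\in S_N. \]
Consequently, $\omega(I)=\omega_0(I)\cO$ for every $G$-stable ideal $I$.
\end{lm}

\begin{proof}
Let $g$ be a $2N\times2N$-matrix of indeterminates, and put $\cO:=\cO_0[g]_{(t)}$ and $\omega(f):=\omega_0(gf)\in\cO_0[g]$ for $f\in S_N$. The two actions are given by the substitutions $g\mapsto gh$ and by the left-invariant vector fields. The formula holds because a non-zero polynomial over $\cO_0/(t)$ cannot vanish on all invertible matrices over the infinite field $K$. The last statement follows with Lemma~\ref{lm:stable}.
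\end{proof}

\section{Recurrences on the dual infinite wedge}\label{sec:rec}

Fix $k\geq1$. Let $u_1,\ldots,u_{2k}$ be the vectors $a_1,\ldots,a_k,b_1,\ldots,b_k$, and let $U_0$ be their span. The remaining basis vectors span $U_1=E_1\oplus F_1$. For $q\in[2k]:=\{1,\ldots,2k\}$, let $U_1^q$ be $E_1$ if $u_q\in E$ and $F_1$ otherwise. For $C\subseteq[2k]$ let $u_C$ be the wedge product of the $u_q$ with $q\in C$, in increasing order. Given $P\subseteq C$ and vectors $w_q\in U_1^q$, let $u_C[w_P]$ be the result of replacing $u_q$ by $w_q$ for each $q\in P$.

For a $K$-algebra $R$, let $\Lambda:=\Hom_K(\Wedge U_1,R)$ be the algebra of alternating forms on $U_1$, with the usual shuffle product $\wedge$. A point $\omega$ over $R$ and an element $y\in R\otimes\Wedge U$ determine a form
\[ \omega_y\in\Lambda,\qquad \omega_y(y'):=\omega(y\wedge y'). \]

\begin{de}
A {\em recurrence of order $k$} over $R$ is a family of $K$-multilinear maps
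\[ T_{C,Q}:\prod_{q\in Q}U_1^q\to\Lambda^{\leq2k},\qquad C,Q\subseteq[2k], \]
such that the component of $T_{[2k],Q}$ in $\Lambda^0=R$ is $1$ for $Q=\emptyset$ and $0$ otherwise. A point $\omega$ over $R$ {\em satisfies} the recurrence if
\begin{equation}\label{eq:rec}
\sum_{C\subseteq[2k]}\ \sum_{P\subseteq Q\cap C}T_{C,Q\setminus P}\big((w_q)_{q\in Q\setminus P}\big)\wedge\omega_{u_C[w_P]}=0
\end{equation}
for all $Q\subseteq[2k]$ and all $(w_q)_{q\in Q}\in\prod_{q\in Q}U_1^q$.
\end{de}

A recurrence is a linear map to $R$ from the space
\[ \cT:=\bigoplus_{C,Q\subseteq[2k]}\Big(\bigotimes_{q\in Q}U_1^q\Big)\otimes\Wedge^{\leq2k}U_1. \]
Let $A_k$ be the quotient of $\Sym(H\oplus\cT)$ whose $R$-points are the pairs consisting of a point and a recurrence that it satisfies. The definition does not refer to bases of $E_1$ and $F_1$, so $\GL(E_1)\times\GL(F_1)$ acts naturally on $A_k$. Let $H^{<2k}$ be the span of the balanced monomials of degree less than $2k$, and put
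\[ \cP_k:=H^{<2k}\oplus\cT,\qquad B_k:=\Sym\cP_k. \]
The space $\cP_k$ is a finite direct sum of tensor products of exterior powers of $E_1$ and $F_1$, each of total degree at most $4k$. The maps $S\to A_k$ and $B_k\to A_k$ are equivariant.

\begin{lm}\label{lm:fg}
The map $B_k\to A_k$ is surjective. More precisely, a balanced monomial $y$ of degree $j$ is equal in $A_k$ to a polynomial of degree at most $j+1$ in those standard basis elements of $\cP_k$ that involve no basis vectors of $U_1$ other than the ones in $y$.
\end{lm}

\begin{proof}
This is clear for $j<2k$. If $j\geq2k$, then $y$ has at least $k$ factors from each of $E$ and $F$. Let $Q$ be the set of all $q$ for which $u_q$ does not occur in $y$. Then we can write $y=\pm u_{[2k]}[w_Q]\wedge y'$, with basis vectors $w_q\in U_1^q$ and a monomial $y'\in\Wedge U_1$. Evaluate \eqref{eq:rec} on $y'$. One term is $\pm\omega(y)$. By the normalisation of the $T_{[2k],Q}$, each of the other non-zero terms is, up to sign, a coordinate of $T$ times the value of $\omega$ on a monomial of degree less than $j$. Now use induction.
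\end{proof}

\section{Approximation by solutions of recurrences}\label{sec:approx}

The following proposition is the core of the paper.

\begin{prop}\label{prop:approx}
Let $m\geq0$, and put $M:=\dim H_m$ and $k:=m+1+M^3$. For every symmetric point $\omega$ of level $N\geq k$ over $\cO$ there is a $\delta\in\cO$, possibly zero, such that
\begin{enumerate}
\item[(a)] $\delta^{|\alpha|}\,\omega(D^\alpha f)\in\omega(f)\cO$ for all $f\in S_m$ and all $\alpha$; and
\item[(b)] the reduction of $\omega$ to $R:=\cO/(\delta)$ satisfies a recurrence of order $k$.
\end{enumerate}
\end{prop}

The proof takes up this section. In it, $E,F,U,U_1$ stand for their subspaces spanned by the basis vectors with index at most $N$. Consider the bilinear form
\[ \beta:(\cO\otimes H_m)\times(\cO\otimes F)\to\cO,\qquad\beta(\ell,b):=\omega(\ell\wedge a_{m+1}\wedge b). \]
Bring it into Smith normal form: choose bases $\ell_1,\ldots,\ell_M$ and $b'_1,\ldots,b'_N$ such that $\beta(\ell_i,b'_j)=0$ for $i\neq j$ and each $\delta_i:=\beta(\ell_i,b'_i)$ divides the next. We set
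\[ \delta:=\delta_M. \]

\begin{proof}[Proof of (a)]
We may assume that $\delta\neq0$. The element $(1+a_{m+1}\otimes b)f\in S_N$ depends polynomially on $b\in F$. Its coefficients are $K$-linear combinations of $G_N$-translates of $f$, since $K$ is infinite. As $\omega$ is symmetric, it maps them into $\omega(f)\cO$. In other words, all coefficients of the polynomial
\[ b\mapsto f\big(\omega|_{H_m}+\beta(\cdot,b)\big) \]
lie in $\omega(f)\cO$. Let $z$ be a linear function on $H_m$ with indeterminate coordinates, and substitute $b=\sum_{i\leq M}(\delta/\delta_i)z(\ell_i)b'_i$. Then $\beta(\cdot,b)=\delta z$, and the coefficient of $z^\alpha$ is $\delta^{|\alpha|}\omega(D^\alpha f)$.
\end{proof}

For (b) we may assume that $\delta$ is not a unit, and from now on we work over the local ring $R$. The automorphisms and derivations of $\cO$ descend to $R$ and preserve its maximal ideal. Write $\theta_{ij}$ for the derivation given by $a_i\otimes b_j$; these commute with each other. For $\xi=\sum r_{ij}\,a_i\wedge b_j$ with $r_{ij}\in R$, put $\theta_\xi:=\sum r_{ij}\theta_{ij}$, and let it act on $R\otimes\Wedge U$ through the coefficients. Equivariance and the Leibniz rule give
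\begin{equation}\label{eq:leibniz}
\theta_\xi(\omega(y))=\omega(\xi\wedge y)+\omega(\theta_\xi y)\qquad\text{for }y\in R\otimes\Wedge U.
\end{equation}

Let $\cN\subseteq R\otimes H_m$ be the left kernel of $\beta$ over $R$. It is generated by $M$ elements and contains $\ell_M$. The next lemma turns this first-order vanishing into vanishing to all orders along a subspace of bounded codimension. Its proof is modelled on the classical arguments for the linearity of the fibres of a Gauss map and for the Gordan--Noether identity \cite{GN}.

\begin{lm}\label{lm:linear}
There are submodules $\cE\subseteq R\otimes E$ and $\cF\subseteq R\otimes F$, each containing all solutions of a system of $M^3$ homogeneous linear equations, such that
\begin{equation}\label{eq:vanish}
\omega(\ell\wedge a_{m+1}\wedge b_{m+1}\wedge c_1\wedge d_1\wedge\cdots\wedge c_s\wedge d_s)=0
\end{equation}
for all $s\geq0$, $\ell\in\cN$, $c_i\in\cE$ and $d_i\in\cF$.
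\end{lm}

\begin{proof}
Define $R$-modules
\[ \cK:=\{\xi\mid\theta_\xi\cN\subseteq\cN\},\qquad\cE:=\{c\mid c\wedge F\subseteq\cK\},\qquad\cF:=\{d\mid E\wedge d\subseteq\cK\}. \]
For $\ell\in\cN$ and $b\in F$, equation \eqref{eq:leibniz} with $y=\ell\wedge a_{m+1}\wedge b$ yields
\begin{equation}\label{eq:second}
\omega(\xi\wedge\ell\wedge a_{m+1}\wedge b)=-\beta(\theta_\xi\ell,b).
\end{equation}
By linearity this holds for all $b\in R\otimes F$. So $\xi\in\cK$ if and only if the left-hand side vanishes for all $\ell\in\cN$ and all $b$.

Let $F'$ be the span of $b'_{M+1},\ldots,b'_N$. The right-hand side of \eqref{eq:second} is zero for $b\in F'$. For $\xi=c\wedge d$ the left-hand side is alternating in $b$ and $d$, so it is also zero for $d\in F'$. It follows that $F'\subseteq\cF$, and $F'$ is cut out by $M$ equations. It also follows that $c\in\cE$ as soon as
\[ \omega(c\wedge b'_i\wedge\ell\wedge a_{m+1}\wedge b'_j)=0 \]
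for $i,j\leq M$ and for $M$ generators $\ell$ of $\cN$. These are $M^3$ equations.

Next, let $\xi=c\wedge d$ with $c\in\cE$ and $d\in\cF$. We claim that $\theta_\xi$ preserves $\cN$, $\cE$ and $\cF$. The first holds since $\xi\in\cK$. Let $\eta\in\cK$. The commutator $[\theta_\xi,\theta_\eta]$ preserves $\cN$, and because the $\theta_{ij}$ commute, this means that $\theta_\xi\eta-\theta_\eta\xi\in\cK$. Moreover,
\[ \theta_\eta\xi=(\theta_\eta c)\wedge d+c\wedge(\theta_\eta d)\in\cK, \]
where the first term lies in $\cK$ because $d\in\cF$, and the second because $c\in\cE$. Hence $\theta_\xi\eta\in\cK$. Taking $\eta=c'\wedge b_j$ with $c'\in\cE$, we find $(\theta_\xi c')\wedge b_j\in\cK$ for all $j$, that is, $\theta_\xi c'\in\cE$. Taking $\eta=a_i\wedge d'$ does the same for $\cF$. This proves the claim.

For $s=0$, equation \eqref{eq:vanish} holds by the definition of $\cN$. Suppose that it holds for $s$, let $y$ be its argument, and apply \eqref{eq:leibniz} with $\xi=c_{s+1}\wedge d_{s+1}$. By the claim, $\theta_\xi y$ is a sum of elements of the same form as $y$. So $\omega(y)=\omega(\theta_\xi y)=0$, and therefore $\omega(\xi\wedge y)=0$.
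\end{proof}

\begin{proof}[Proof of (b)]
We convert \eqref{eq:vanish} into a recurrence in three steps. The last of these moves indices by means of derivations, as in \cite[Section 6]{DE}.

{\em Step 1: one relation.} Lift the $M^3$ equations for $\cE$ to $\cO$, where kernels are direct summands. This shows that $\cE$ contains a free direct summand of corank $M^3$ of the $R$-span of $a_{m+2},\ldots,a_N$. As $R$ is local, such a summand is the graph of a linear map on the span of all but $M^3$ of these basis vectors. The same holds for $\cF$. Permutations of $a_{m+2},\ldots,a_N$ and of $b_{m+2},\ldots,b_N$ lie in $G_N$. Applying the corresponding automorphism of $R$ to \eqref{eq:vanish} with $\ell=\ell_M$, we may move the excluded indices to $m+2,\ldots,k$.

We thus obtain an $\ell'\in R\otimes H_{m+1}$ with at least one unit coefficient, and a linear map $\gamma:U_1\to R\otimes U_0$ that respects the decomposition $U=E\oplus F$, such that
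\[ \omega\big(\ell'\wedge(w_1+\gamma w_1)\wedge\cdots\wedge(w_j+\gamma w_j)\big)=0\qquad\text{for all $j$ and all }w_i\in U_1. \]
Here unbalanced terms vanish by convention. Write $\gamma=\sum_q\gamma_qu_q$ with $\gamma_q\in\Lambda^1$, and let $\gamma_C$ be the ordered wedge product of the $\gamma_q$ with $q\in C$. By Laplace expansion, the identity above says that $\sum_C\gamma_C\wedge\omega_{\ell'\wedge u_C}=0$ in $\Lambda$. Collecting terms gives a relation
\begin{equation}\label{eq:one}
\sum_{C\subseteq[2k]}T_C\wedge\omega_{u_C}=0,\qquad T_C\in\Lambda^{\leq2k},
\end{equation}
in which the constant term of $T_C$ is the coefficient of $u_C$ in $\ell'$. So this constant term is a unit for some balanced $u_C$.

{\em Step 2: a monic relation.} Choose such a $C$ of maximal size. If $C\neq[2k]$, then there are $a_i,b_j$ with $i,j\leq k$ that do not occur in $u_C$; write $a_i\wedge b_j\wedge u_C=\pm u_{C'}$. The derivation $\theta_{ij}$ acts on $\Lambda$ through the coefficients, and $\theta_{ij}\omega_y=\omega_{a_i\wedge b_j\wedge y}$ for $y\in\Wedge U$. Applying it to \eqref{eq:one} gives a relation of the same form, in which $T_{C'}$ is replaced by $\theta_{ij}T_{C'}\pm T_C$. The constant term of $T_{C'}$ lies in the maximal ideal, hence so does its derivative, and the new constant term is a unit. Repeating this, and dividing by a unit at the end, we obtain a relation \eqref{eq:one} in which $T_{[2k]}$ has constant term $1$.

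{\em Step 3: the recurrence.} For $q\in[2k]$ and $w\in U_1^q$, consider the endomorphism of $U$ that sends $u_q$ to $w$ and kills the other basis vectors. It is a traceless element of $\mathfrak{gl}(E)$ or $\mathfrak{gl}(F)$. Let $\theta_{q,w}$ be the corresponding derivation of $R$, which is $K$-linear in $w$. For $q\notin P$, the derivation $\theta_{q,w_q}$ sends $\omega_{u_C[w_P]}$ to $\omega_{u_C[w_{P\cup\{q\}}]}$ if $q\in C$, and to zero otherwise. Define
\[ T_{C,Q}\big((w_q)_{q\in Q}\big):=\Big(\prod_{q\in Q}\theta_{q,w_q}\Big)T_C, \]
with the factors in increasing order of $q$. Derivations kill $1$, so this is a recurrence. Applying $\prod_{q\in Q}\theta_{q,w_q}$ to \eqref{eq:one} gives exactly \eqref{eq:rec}.

Finally, extend $T$ by zero on basis vectors with index larger than $N$. Since $\omega$ has level $N$, every term of \eqref{eq:rec} vanishes when one of its arguments is such a vector. So \eqref{eq:rec} continues to hold.
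\end{proof}

\section{Equivariant Noetherianity up to integral closure}\label{sec:noeth}

We now prove Theorem~\ref{thm:wedge}. The induction through derivatives follows the pattern of \cite{Draisma}, and the ideals $C(\cdot)$ below resemble the coefficient ideals used in resolution of singularities.

We may assume that $K$ is algebraically closed. Indeed, stable ideals remain stable under extension of the infinite field $K$, and an equation of integral dependence over $\overline K$ descends by applying a $K$-linear retraction $\overline K\to K$.

For a $G$-stable ideal $I$, let $J_m(I)$ be the ideal generated by the $G$-translates of $I\cap S_m$. It is generated by finitely many orbits. We must show that $I\subseteq\overline{J_m(I)}$ for some $m$. Suppose that this fails for some $I$. If $I$ is the union of a chain of stable ideals $I_\lambda$, then for each $m$ we have $J_m(I)=J_m(I_\lambda)$ for some $\lambda$, since $S_m$ is Noetherian. So the union of a chain of counterexamples is a counterexample, and by Zorn's lemma there is a maximal counterexample $I$. Clearly $I\neq0$. Write $J_m:=J_m(I)$.

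\subsection*{Choice of $m$}
Each $D^iI$ is $G$-stable and is the union of the ideals $D^iJ_m$. If $D^iI\neq I$, then by maximality it is integral over $D^iJ_m$ for all large $m$. Moreover, if $J_m$ contains a non-zero polynomial of degree $e$, then $D^iJ_m=S$ for all $i\geq e$. So we can fix a single $m$ such that $J_m\neq0$ and
\begin{equation}\label{eq:m}
D^iI\subseteq\overline{D^iJ_m}\qquad\text{for all $i$ with }D^iI\neq I.
\end{equation}
Let $k$ be the number attached to $m$ in Proposition~\ref{prop:approx}.

\subsection*{Choice of $m'$}
By Lemma~\ref{lm:fg}, the map $S\to A_k$ lifts to an algebra homomorphism $\Omega:S\to B_k$, which need not be equivariant. Let $\Gamma$ act diagonally on $E_1$ and $F_1$, and trivially on a new variable $y$. Then $B_k[y]$ is the symmetric algebra on a finite polynomial representation. For a $G$-stable ideal $I'$, let $C(I')\subseteq B_k[y]$ be the ideal generated by the $\Gamma$-translates of all
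\[ y^{|\alpha|}\,\Omega(D^\alpha f),\qquad f\in I'. \]
The ideal $C(I)$ is the union of the $C(J_{m'})$. By Proposition~\ref{prop:aux} we can fix $m'\geq m$ such that
\begin{equation}\label{eq:mprime}
C(I)\subseteq\overline{C(J_{m'})}.
\end{equation}

\begin{lm}\label{lm:ball}
Let $\omega$ be a point over $\cO$ and let $\delta\in\cO$. If $\omega$ satisfies a recurrence of order $k$ modulo $\delta$, then
\[ \sum_{i\geq0}\delta^i\,\omega(D^iI)=\sum_{i\geq0}\delta^i\,\omega(D^iJ_{m'}). \]
\end{lm}

\begin{proof}
The point and its recurrence define a homomorphism $A_k\to\cO/(\delta)$. Lift its composition with $B_k\to A_k$ to a homomorphism $\tau:B_k\to\cO$, and put $\tau(y):=\delta$. Since both $S\to A_k$ and $B_k\to A_k$ are equivariant, we have
\[ \tau\circ h\circ\Omega\equiv\omega\circ h\pmod\delta\qquad\text{for all }h\in\Gamma. \]
Let $I'$ be $G$-stable. For any point $\omega'$ over $\cO$, the ideal $\sum_i\delta^i\omega'(D^iI')$ is generated by the coefficients of the polynomials $f(\omega'+\delta z)$ in $z$, for $f\in I'$. Translating $z$, we see that it depends only on $\omega'$ modulo $\delta$. Each $D^iI'$ is $\Gamma$-stable by Lemma~\ref{lm:stable}. Therefore
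\[ \tau(C(I'))=\sum_{h\in\Gamma}\sum_i\delta^i\,(\tau\circ h\circ\Omega)(D^iI')=\sum_{h\in\Gamma}\sum_i\delta^i\,\omega(hD^iI')=\sum_i\delta^i\,\omega(D^iI'). \]
By \eqref{eq:mprime} we have $\tau(C(I))=\tau(C(J_{m'}))$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wedge}]
We show that $I\subseteq\overline{J_{m'}}$, contrary to the choice of $I$. By the valuative criterion in the rings $S_N$ and by Lemma~\ref{lm:stable}, it suffices to prove $\omega_0(I)\subseteq\omega_0(J_{m'})$ for every point $\omega_0$ of finite level over a discrete valuation ring.

For each $i$, the ideal $\omega_0(D^iJ_m)$ is generated by one element $\omega_0(g_iD^{\alpha_i}f_i)$ with $g_i\in G$, $f_i\in I\cap S_m$ and $|\alpha_i|\leq i$. As $D^iJ_m=S$ for large $i$, finitely many different $g_i$ suffice. Choose $N\geq k$ such that $\omega_0$ has level $N$ and all $g_i$ lie in $G_N$. Let $\omega$ be the symmetric point from Lemma~\ref{lm:sym}. By that lemma, $\omega(D^iJ_m)$ is generated by $\omega(D^{\alpha_i}f_i)$, and it suffices to prove $\omega(I)\subseteq\omega(J_{m'})$.

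Take $\delta$ from Proposition~\ref{prop:approx}. By part (b) and Lemma~\ref{lm:ball},
\[ \omega(I)\subseteq\sum_i\delta^i\,\omega(D^iI)=\sum_i\delta^i\,\omega(D^iJ_{m'}). \]
We check that each term on the right lies in $\omega(J_{m'})$. If $D^iI=I$, then $I\cap S_{m'}$ is closed under derivatives of order at most $i$, so that $D^iJ_{m'}=J_{m'}$. If $D^iI\neq I$, then \eqref{eq:m} and part (a) give
\[ \delta^i\,\omega(D^iJ_{m'})\subseteq\delta^i\,\omega(D^iI)=\delta^i\,\omega(D^iJ_m)=\delta^i\,\omega(D^{\alpha_i}f_i)\cO\subseteq\omega(f_i)\cO\subseteq\omega(J_{m'}).\qedhere \]
\end{proof}

\section{From the limit to the instances}\label{sec:finite}

The dual $\pi:H_N^*\to\Wedge^pV_{n,p}^*$ of the embedding from Section~\ref{sec:wedge} is a Pl\"ucker map. It has a section $\iota$ that is also a Pl\"ucker map, given by an inclusion followed by wedging with dual basis vectors \cite[Section 3]{DE}. Hence $\pi$ maps the instance of $\bX$ in its domain onto the instance in its target. It follows that the ideals $I_N(V_{N,N}^*)\subseteq S_N$ form an increasing chain, and that their union $I$ is a $G$-stable ideal with
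\[ I\cap\Sym\big(\Wedge^pV_{n,p}\big)=I_p(V_{n,p}^*). \]

\begin{proof}[Proof of the Main Theorem]
By Theorem~\ref{thm:wedge} there is an $m$ with $I\subseteq\overline{J_m(I)}$. Take $p_0:=m$ and $V_0:=V_{m,m}^*$. Given $p$ and $V$, we can realise $V$ as a direct summand of some $V_{n,p}^*$. So for all large $N$ there are compatible Pl\"ucker maps $\iota:\Wedge^pV\to H_N^*$ and $\pi:H_N^*\to\Wedge^pV$ with $\pi\iota=1$.

Let $f\in I_p(V)$. Then $\pi^*f\in I$ satisfies an equation of integral dependence over $J_m(I)$. For large $N$ this is an equation in $S_N$, over the ideal generated by the $gh$ with $g\in G_N$ and $h\in I\cap S_m$. Each $\iota^*(gh)$ is the pullback of $h$ along the Pl\"ucker map
\[ \Wedge^pV\xrightarrow{\ \iota\ }H_N^*\xrightarrow{\ g^*\ }H_N^*\longrightarrow H_m^*. \]
So applying $\iota^*$ to the equation shows that $f\in\overline{J_p(V)}$. The opposite inclusion holds because $I_p(V)$ is radical.
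\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (1), lift a zero of $J_p(V)$ to a point over $K'[[t]]$. It maps $J_p(V)$ into the integrally closed ideal $(t^n)$, and hence also $I_p(V)$.

For (2) we recall an argument of Northcott and Rees \cite{NR}. Let $J\subseteq I$ be the two ideals in the local ring at the point, with maximal ideal $\mathfrak m$. Integral dependence gives $I^{n+1}=JI^n$ for some $n$. If $I$ is generated by a regular sequence, then $\bigoplus_nI^n/\mathfrak mI^n$ is the polynomial ring on $I/\mathfrak mI$. So $J$ must span $I/\mathfrak mI$, and $J=I$ by Nakayama's lemma. This applies at smooth points and at the minimal primes of the radical ideal $I_p(V)$.
\end{proof}

\section{Failure for projective schemes}\label{sec:neg}

To prove Theorem~\ref{thm:neg} we construct a point, over a ring with nilpotents, at which all pullbacks vanish but some equation does not. Fix $p_0,V_0$ and $s$. Let $p$ and $q\geq0$ satisfy
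\begin{equation}\label{eq:pq}
p>\dim V_0+2q,\qquad p-q\text{ even}.
\end{equation}
Suppose that we are given a projection of $V^*$ onto a subspace $E'\oplus E''$. It induces a linear map
\[ \epsilon:\Wedge^pV^*\to\Wedge^{p-q}E'\otimes\Wedge^qE''\ \subseteq\ R:=\Wedge^{\mathrm{even}}E'\otimes\Sym\big(\Wedge^qE''\big). \]
The ring $R$ is commutative, and we regard $\epsilon$ as a point of $\Wedge^pV$ over $R$. Its coordinates are nilpotent.

\begin{lm}\label{lm:invisible}
Let $x\in\Wedge^pV$ be such that $x+\Gr(p,V)\subseteq\bX_p(V)$. Then every polynomial that lies in $J_p(V)$ locally at $x$ vanishes at $x+\epsilon$.
\end{lm}

\begin{proof}
A polynomial that is non-zero at $x$ takes a unit value at $x+\epsilon$. So it suffices to treat a generator $f\circ\varphi$ of $J_p(V)$. Let $\zeta_1,\ldots,\zeta_c$ be as in Lemma~\ref{lm:factor}, so that $c>2q$. Let $\mathfrak z$ be the ideal of $\Wedge E'$ generated by their components in $E'$; then $\mathfrak z^{c+1}=0$. In each term of a coordinate of $\varphi(\epsilon)$, at most $q$ of the $\zeta_i$ contribute their component in $E''$. So these coordinates lie in $\mathfrak z^{c-q}\otimes\Sym(\Wedge^qE'')$. As $2(c-q)>c$, any two of them have product zero. Hence
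\[ (f\circ\varphi)(x+\epsilon)=(f\circ\varphi)(x)+d_x(f\circ\varphi)(\epsilon). \]
Both terms are zero, because $f\circ\varphi$ vanishes on $x+\Gr(p,V)$ and the cone $\Gr(p,V)$ spans $\Wedge^pV$.
\end{proof}

It remains to find such an $x\neq0$ and equations $f_1,\ldots,f_s\in I_p(V)$ whose product is non-zero at $x+\epsilon$.

\begin{proof}[Proof of Theorem~\ref{thm:neg} in case (1)]
Let $I\subseteq S$ be the ideal from Section~\ref{sec:finite}. Since $\bX$ is proper, $I\cap S_m\neq0$ for some $m$. Let $k$ be as in Proposition~\ref{prop:approx}. We first show that
\begin{equation}\label{eq:ker}
\ker(S\to A_k)\subseteq I.
\end{equation}
Let $N\geq k$, view a point of $\bX_N(V_{N,N}^*)$ as a point $\omega_0$ over $K[[t]]$, and let $\omega$ be the symmetric point from Lemma~\ref{lm:sym}. Then $\omega(I)=0$. A non-zero element of $I\cap S_m$ has a derivative that is a non-zero constant, so Proposition~\ref{prop:approx}(a) forces $\delta=0$. By (b), $\omega$ factors through $A_k$. Therefore $\omega$, and with it $\omega_0$, kills every element of $S_N$ in the kernel. This proves \eqref{eq:ker}.

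Put $q:=4k+1$ and fix $p$ as in \eqref{eq:pq}. Let $E'$ and $E''$ be spanned by disjoint sets of basis vectors of $E_1$, of sizes $(p-q)d$ and $e$, where $e$ and then $d$ are still to be chosen. Take $V^*=V_{n,p}$ with $n$ large, with the coordinate projection onto $E'\oplus E''$. Put
\[ Z:=\Wedge^{p-q}E'\otimes\Wedge^qE''\subseteq\Wedge^pV_{n,p}\subseteq H. \]
We compare the multiplicities of the $\GL(E')$-module $\det E'$ in two quotients of $\Sym^dZ$. First, $\epsilon$ maps $\Sym^dZ$ onto $\det E'\otimes\Sym^d(\Wedge^qE'')$. Here the multiplicity is a polynomial in $d$ of degree $\binom eq-1$.

Second, consider the image of $\Sym^dZ$ in $A_k$. Let $\cP'\subseteq\cP_k$ be spanned by the standard basis elements that involve no basis vectors of $U_1$ other than those of $E'$ and $E''$ and the $b_j$ with $j\leq p$. As a $\GL(E')$-module, $\cP'$ is a quotient of a direct sum of $D$ tensor powers of $E'$, where $D$ is independent of $d$ and is at most a constant times $(e+p)^{4k}$. The space $Z$ is spanned by balanced monomials of degree $2p$ in the basis vectors of $E'\oplus E''$ and $b_1,\ldots,b_p$. So by Lemma~\ref{lm:fg}, the image of $\Sym^dZ$ lies in the image of $\Sym^{\leq(2p+1)d}\cP'$. The latter is a quotient of a direct sum of
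\[ \binom{D+(2p+1)d}{D} \]
tensor powers of $E'$. In characteristic zero these are completely reducible, and each contains $\det E'$ at most once. So here the multiplicity is bounded by a polynomial in $d$ of degree $D$.

Since $q>4k$, we can fix $e$ with $\binom eq-1>D$. For large $d$ the first multiplicity then exceeds the second, so the first quotient map does not factor through the second. By \eqref{eq:ker} there is an $f\in I\cap\Sym^dZ$ with
\[ 0\neq f(\epsilon)\in\det E'\otimes\Sym^d\big(\Wedge^qE''\big). \]
Carry this out for $s$ disjoint choices $E'_1,\ldots,E'_s$ of $E'$, with the same $E''$, to obtain $f_1,\ldots,f_s\in I_p(V)$. Now define $\epsilon$ using $E':=\bigoplus_iE'_i$. Then $\prod_if_i(\epsilon)\neq0$. Let $x$ be the pure tensor on which $x_1\wedge\cdots\wedge x_p$ is $1$ and the other standard coordinates are $0$. It vanishes on $\Wedge^p(E'\oplus E'')$, so $f_i(x+\epsilon)=f_i(\epsilon)$. Finally, $x+\Gr(p,V)\subseteq\bX_p(V)$ because $\bX$ contains $\sigma_2$.
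\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg} in case (2)]
Choose an even $p>\dim V_0$ such that the integer $\nu:=\frac12\binom{2p}p$ is non-zero in $K$. In characteristic $l>0$, Lucas's theorem shows that a large power of $2$ will do if $l=2$, and that $l^j+1$ with $j$ large will do otherwise. Take $q=0$, $E'=V^*$ and $E''=0$, and set the generator of $\Sym(\Wedge^0E'')$ equal to $1$. If $V$ has basis $v_i$ with dual basis $\xi_i$, then $\epsilon=\sum_{|Q|=p}\xi_Q\otimes v_Q$.

For a set $P$ of $(r+1)p$ indices, consider the hyper-Pfaffian
\[ f_P(\omega):=\sum\operatorname{sgn}(Q_0,\ldots,Q_r)\,\omega_{Q_0}\cdots\omega_{Q_r}, \]
where the sum is over the unordered partitions of $P$ into sets of size $p$. Over $\ZZ$, the polynomial $(r+1)!\,f_P(\omega)$ is a coordinate of $\omega^{\wedge(r+1)}$, and this power is zero when $\omega$ is a sum of $r$ pure tensors with indeterminate entries. So $f_P$ vanishes on $\sigma_r$ in every characteristic.

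Let $x:=v_{P_1}+\cdots+v_{P_{r-1}}$ for disjoint sets $P_i$ of size $p$; it satisfies the hypothesis of Lemma~\ref{lm:invisible}. Let $P$ be the disjoint union of the $P_i$ and a set $P'$ of size $2p$. In the expansion of $f_P(x+\epsilon)$, at most $r-1$ factors can come from $x$. So the term of lowest degree in $\Wedge V^*$ is
\[ \pm\sum\operatorname{sgn}(Q_0,Q_1)\,\xi_{Q_0}\wedge\xi_{Q_1}=\pm\nu\,\xi_{P'}, \]
where the sum is over the unordered partitions of $P'$ into two halves. For $\dim V$ large we can choose $s$ disjoint sets $P'$, and the product of the corresponding $f_P$ is non-zero at $x+\epsilon$.
\end{proof}

\section{Integral closure for polynomial functors}\label{sec:aux}

It remains to prove Proposition~\ref{prop:aux}. Here $K$ is algebraically closed and $B=\Sym\cP$. We call a stable ideal {\em finite} if it is generated by finitely many $\Gamma$-orbits. The span of finitely many orbits in $B$ is again a finite polynomial representation.

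Let $A$ be a quotient, by a stable ideal, of the symmetric algebra on a finite polynomial representation. It is the union of finitely generated subalgebras $A_n$ obtained by evaluating at $K^n$. As in Lemma~\ref{lm:stable}, there are retractions $A\to A_n$ that map each stable ideal $\fa$ onto $\fa_n:=\fa\cap A_n$. Draisma's theorem \cite[Theorem 1]{Draisma} says that descending chains of closed subfunctors of a finite-degree polynomial functor stabilise. With the Nullstellensatz, this gives:
\begin{equation}\label{eq:acc}
\text{ascending chains of stable radical ideals in $A$ stabilise.}
\end{equation}

It follows that every stable radical ideal $\fa$ is a finite intersection of stable prime ideals. Indeed, suppose that $fg\in\fa$ with $f,g\notin\fa$. The minimal primes of $\fa_n$ are stable under the connected group $\GL_n$, so $\mathfrak b:=(\fa:f)$ is stable. Then $\fa=\mathfrak b\cap(\fa:\mathfrak b)$ is an intersection of two larger stable radical ideals, and \eqref{eq:acc} applies.

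In characteristic zero, statements like the next lemma appear in \cite{Snowden} and \cite[Section 5]{CDS}. We give an argument for all characteristics.

\begin{lm}\label{lm:generic}
Let $\fp\subseteq B$ be a stable prime ideal. Then $\fp B_\fp=\fa B_\fp$ for a finite ideal $\fa\subseteq\fp$. Moreover, for every $e$, ascending chains of stable ideals in $B_\fp/\fp^eB_\fp$ stabilise.
\end{lm}

\begin{proof}
For a stable ideal $\fa$, let $T\fa\subseteq\Sym(\cP\oplus\cP)$ be generated by the elements of $\fa$ and their differentials. By \eqref{eq:acc} there is a finite $\fa\subseteq\fp$ with $\sqrt{T\fa}=\sqrt{T\fp}$. Then for each $n$, the schemes defined by $\fa_n$ and $\fp_n$ have the same $K$-points and the same tangent spaces. So the first is smooth wherever the second is, and $\fa_n$ agrees with $\fp_n$ after localising at $\fp_n$. This proves the first statement.

Let $\kappa$ be the residue field of $B_\fp$. By the first statement, each $\fp^jB_\fp/\fp^{j+1}B_\fp$ is a quotient of $\kappa\otimes\cQ$ for a finite polynomial representation $\cQ$. A stable $\kappa$-subspace of $\kappa\otimes\cQ$ generates a prime ideal of $\kappa\otimes\Sym\cQ$, and it is determined by the preimage of this ideal in $B\otimes\Sym\cQ$. That preimage is stable and prime. So by \eqref{eq:acc} ascending chains of stable subspaces stabilise, and the second statement follows.
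\end{proof}

Let $J\subseteq B$ be finite. The extended Rees algebra $\cR:=B[u,J/u]\subseteq B[u,u^{-1}]$ is an algebra $A$ as above. Hence $u\cR$ has finitely many minimal primes $\fP_i$, and they are stable. Put $\fp_i:=\fP_i\cap B$. The following is a form of Rees's description of integral closure by finitely many valuations \cite[Chapter 10]{HS}.

\begin{lm}\label{lm:rees}
Let $\fq\subseteq B$ be prime and let $f\in B_\fq$. Then $f$ is integral over $JB_\fq$ if and only if $f/u$ is integral over the ring $\cR_{\fP_i}$ for all $i$ with $\fp_i\subseteq\fq$.
\end{lm}

\begin{proof}
For ``only if'', divide an equation of integral dependence by a power of $u$. For ``if'' we may assume that $f\in B$. Choose $n$ so large that $f\in B_n$, that the given monic equations are defined over the localisations of $\cR_n=B_n[u,J_n/u]$ at the $\fP_i\cap\cR_n$, and that $\fp_i\cap B_n\subseteq\fq$ only when $\fp_i\subseteq\fq$. Let $\cR'$ be the localisation of $\cR_n$ at $B_n\setminus\fq$.

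Since $\cR'$ is a domain essentially of finite type over $K$, a height-one prime of its normalisation lies over a height-one prime of $\cR_n$. If it contains $u$, then the latter is a minimal prime of $u\cR_n=u\cR\cap\cR_n$. It therefore equals $\fP_i\cap\cR_n$ for an $i$ with $\fp_i\subseteq\fq$. So $f/u$ is regular at all height-one primes of the normalisation, and hence is integral over $\cR'$. The appropriate homogeneous component, with respect to $u$, of a monic equation shows that $f$ is integral over $JB_\fq$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:aux}]
For a finite $J\subseteq I$, let $Z(J)$ be the set of primes $\fq$ of $B$ such that $I$ is not integral over $JB_\fq$. Call $i$ {\em bad} if $f/u$ fails to be integral over $\cR_{\fP_i}$ for some $f\in I$. By Lemma~\ref{lm:rees}, $Z(J)$ consists of the primes that contain $\fp_i$ for some bad $i$. So it is closed and stable, and by \eqref{eq:acc} we can choose $J$ such that $Z(J)$ is minimal. If it is empty, then $I\subseteq\overline J$. Otherwise, let $\fp$ be minimal among the $\fp_i$ with $i$ bad.

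By Lemma~\ref{lm:generic}, $\fp B_\fp$ is generated by the orbits of finitely many $y_j\in\fp$. For each $i$ with $\fp_i=\fp$, the $y_j$ are nilpotent in $\cR_{\fP_i}/(u)$. Choose $e$ such that $y_j^e\in u\cR_{\fP_i}$ for all these $i$ and $j$. As $\fP_i$ is stable, the same holds for all translates of the $y_j$. A product $y$ of $e$ translates then satisfies $(y/u)^e\in\cR_{\fP_i}$. So $f/u$ is integral over $\cR_{\fP_i}$ for all $f\in\fp^eB_\fp$. The indices $i$ with $\fp_i\subsetneq\fp$ are not bad. Therefore Lemma~\ref{lm:rees} gives
\[ IB_\fp\cap\fp^eB_\fp\subseteq\overline{JB_\fp}. \]
By Lemma~\ref{lm:generic} again, there is a finite $J'$ with $J\subseteq J'\subseteq I$ and $IB_\fp\subseteq J'B_\fp+\fp^eB_\fp$. Then
\[ IB_\fp=J'B_\fp+(IB_\fp\cap\fp^eB_\fp)\subseteq\overline{J'B_\fp}. \]
So $Z(J')\subseteq Z(J)\setminus\{\fp\}$, which contradicts the choice of $J$.
\end{proof}

\section{Discussion}\label{sec:disc}

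Pullbacks from a single instance always determine the ideals of a Pl\"ucker variety up to integral closure, and in general they do not determine them up to saturation. The following example explains why we have used recurrences rather than a specific family of equations.

\begin{ex}\label{ex:spinor}
In characteristic zero, let $\bX_p(V)$ be the closure of the set of scalar multiples of the tensors $v_1\wedge\cdots\wedge v_i\wedge\alpha^{\wedge j}$ with $\alpha\in\Wedge^2V$ and $i+2j=p$. These are the homogeneous components of pure spinors, a class preserved by linear maps and Hodge duals. So $\bX$ is a Pl\"ucker variety. It is proper, since its instances have dimension $O((\dim V)^2)$. But if $p$ is even and $\alpha$ is non-degenerate on $K^{pl}$, then the $l$-th wedge power of $\alpha^{\wedge p/2}$ is non-zero. Thus no hyper-Pfaffian vanishes on $\bX$. The plan of proof in \cite{Nekrasov} places every proper Pl\"ucker variety inside a hyper-Pfaffian variety, and that step appears to need modification. Theorem~\ref{thm:wedge} does confirm the Noetherianity of the dual infinite wedge stated there.\hfill$\diamondsuit$
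\end{ex}

We end with three questions that we have not settled.
\begin{enumerate}
\item In characteristic zero, are the ideals $I_p(V)$ of every Pl\"ucker variety generated in bounded degree? We have shown only that they are integral over their parts of bounded degree. By Theorem~\ref{thm:neg}, a positive answer must use equations other than pullbacks from one instance, even locally on projective space.
\item Which Pl\"ucker varieties not containing $\sigma_2$ are defined as projective schemes by a single instance?
\item Can $p_0$ and $V_0$ in the Main Theorem be computed? Proposition~\ref{prop:approx} is explicit, but Proposition~\ref{prop:aux} and the induction in Section~\ref{sec:noeth} are not.
\end{enumerate}

\begin{thebibliography}{CDEST24}

\bibitem[CDEST24]{CDEST}
C.~Chiu, J.~Draisma, R.~Eggermont, T.~Seynnaeve, and N.~Tairi.
Topological Noetherianity of the infinite half-spin representations.
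arXiv:2403.10274.

\bibitem[CDS26]{CDS}
C.~H. Chiu, A.~Danelon, and A.~Snowden.
The singular locus of a GL-variety.
arXiv:2605.30726.

\bibitem[DE18]{DE}
J.~Draisma and R.~H. Eggermont.
Pl\"ucker varieties and higher secants of Sato's Grassmannian.
{\em J. Reine Angew. Math.}, 737:189--215, 2018. arXiv:1402.1667.

\bibitem[Dra19]{Draisma}
J.~Draisma.
Topological Noetherianity of polynomial functors.
{\em J. Amer. Math. Soc.}, 32:691--707, 2019.

\bibitem[GN76]{GN}
P.~Gordan and M.~Noether.
Ueber die algebraischen Formen, deren Hesse'sche Determinante identisch verschwindet.
{\em Math. Ann.}, 10:547--568, 1876.

\bibitem[HS06]{HS}
C.~Huneke and I.~Swanson.
{\em Integral Closure of Ideals, Rings, and Modules}.
London Math. Soc. Lecture Note Series 336, Cambridge University Press, 2006.

\bibitem[KPRS08]{KPRS}
A.~Kasman, K.~Pedings, A.~Reiszl, and T.~Shiota.
Universality of rank 6 Pl\"ucker relations and Grassmann cone preserving maps.
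{\em Proc. Amer. Math. Soc.}, 136:77--87, 2008.

\bibitem[Lau18]{Laudone}
R.~P. Laudone.
Syzygies of secant ideals of Pl\"ucker-embedded Grassmannians are generated in bounded degree.
arXiv:1803.04259.

\bibitem[Nek20]{Nekrasov}
I.~Nekrasov.
Dual infinite wedge is $\mathrm{GL}_\infty$-equivariantly noetherian.
arXiv:2008.09531.

\bibitem[NR54]{NR}
D.~G. Northcott and D.~Rees.
Reductions of ideals in local rings.
{\em Proc. Cambridge Philos. Soc.}, 50:145--158, 1954.

\bibitem[Sno21]{Snowden}
A.~Snowden.
Stable representation theory: beyond the classical groups.
Preprint, 2021.

\end{thebibliography}

\end{document}
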